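\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal global estimates for the Monge--Amp\`ere eigenfunctions]{Optimal global Sobolev and H\"older gradient estimates for the Monge--Amp\`ere eigenfunctions of bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Monge--Amp\`ere eigenfunctions of every bounded convex domain in $\R^n$ belong to $W^{2,q}$ for all $q<\min\{2,n/(n-2)\}$, which is the optimal range. More generally, for convex solutions of $\det D^2u=M|u|^p$ with zero boundary values and any $p>n-2$, we obtain a bound for the distribution function of the Hessian that is attained, up to a constant, on rectangular boxes. This answers a question of Le and includes the endpoint. On $C^{1,\alpha}$ convex domains, which may have flat faces, we upgrade the global Lipschitz estimate to a global $C^{1,\theta}$ estimate with the optimal exponent.
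\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Motivations}
Let $\Om\subset\R^n$ $(n\geq2)$ be an arbitrary bounded convex domain. This paper determines the integrability, up to the boundary, of the Hessian of nonzero convex Aleksandrov solutions $u\in C(\overline\Om)$ of
\begin{equation}\label{eq}
\det D^2u=M|u|^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
\end{equation}
where $M>0$ and $p>n-2$. When $p=n$, the constant $M$ is the Monge--Amp\`ere eigenvalue of $\Om$ and $u$ is a Monge--Amp\`ere eigenfunction. This problem goes back to Lions \cite{Ln} and Tso \cite{Tso}. On general bounded convex domains, existence and interior smoothness of solutions were proved by Le \cite{LSNS}. On smooth, uniformly convex domains, the eigenfunctions are smooth up to the boundary \cite{HHW,LS}.

\medskip
Flat faces and corners limit the global regularity. The following is known.
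\begin{enumerate}
\item[$\bullet$] Le \cite[Theorem 1.1 and Corollary 1.3]{Lip} proved that $u$ is globally Lipschitz and belongs to $W^{2,1}(\Om)$. The condition $p>n-2$ is needed for this. The behavior near flat boundary pieces for smaller $p$ is described by Gu \cite{Gu} and Nie \cite{Nie}.
\item[$\bullet$] Recently, Le \cite[Theorem 1.1]{Mix} showed that $u\in W^{2,q}(\Om)$ for $q<\min\{(p+2)/n,2\}$, with a weak $L^{(p+2)/n}$ bound for $D^2u$ when $p<2n-2$. For the eigenfunctions, this range is $q<1+2/n$.
\item[$\bullet$] On a rectangular box, $u\in W^{2,q}(\Om)$ if and only if $q<q_*$ \cite[Proposition 1.3]{Mix}, where
\begin{equation}\label{qstar}
q_*=q_*(n,p):=\begin{cases}\dfrac{n}{2n-2-p}&\text{if } n-2<p<\frac{3n}2-2,\\[6pt] 2&\text{if } p\geq\frac{3n}2-2.\end{cases}
\end{equation}
When $n=2$, the range $q<q_*$ holds on all bounded convex domains \cite[Theorem 1.4]{Mix}.
\end{enumerate}
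For $n\geq3$ and $n-2<p<2n-2$, there is a gap between $(p+2)/n$ and $q_*$, and \cite[Remark 1.5]{Mix} asks for the true threshold on general domains. The eigenvalue problem falls in this gap in every dimension $n\geq3$.

\subsection{Main results}
Our first theorem shows that the threshold is $q_*$ and gives the estimate at the endpoint. For $k\geq2$, set
\[
\Psi(k):=\begin{cases}k^{-q_*}&\text{if }p\neq\frac{3n}2-2,\\ k^{-2}\log k&\text{if }p=\frac{3n}2-2.\end{cases}
\]

\begin{thm}[Optimal global Hessian estimates]\label{thm1}
Let $\Om\subset\R^n$ $(n\geq2)$ be a bounded convex domain, let $p>n-2$, and let $u\in C(\overline\Om)$ be a nonzero convex solution of \eqref{eq}. Then
\begin{equation}\label{weak}
\big|\{x\in\Om:\|D^2u(x)\|>k\|u\|_{L^\infty(\Om)}\}\big|\leq C(n,p,|\Om|,\diam\Om)\,\Psi(k)\quad\text{for all }k\geq2.
\end{equation}
In particular, for every $1\leq q<q_*$, we have $u\in W^{2,q}(\Om)$ and
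\[
\|D^2u\|_{L^q(\Om)}\leq C(n,p,q,|\Om|,\diam\Om)\|u\|_{L^\infty(\Om)}.
\]
\end{thm}

The endpoint bound \eqref{weak} also strengthens the results of \cite{Mix} quoted above in the plane, on boxes, and for $p\geq 2n-2$. The case $p=n$ reads as follows.

\begin{cor}[Optimal Sobolev regularity of the Monge--Amp\`ere eigenfunctions]
Let $u$ be a Monge--Amp\`ere eigenfunction of a bounded convex domain $\Om\subset\R^n$. Then $u\in W^{2,q}(\Om)$ for all $q<2$ if $n\leq4$, and for all $q<n/(n-2)$ if $n\geq5$. Moreover, $D^2u$ is in weak $L^2(\Om)$ if $n=2,3$, and in weak $L^{n/(n-2)}(\Om)$ if $n\geq5$.
\end{cor}

The gradient of $u$ is discontinuous at a corner, so the Lipschitz estimate of \cite{Lip} can be improved in the H\"older scale only under some regularity of $\p\Om$. Global $C^{1,\theta}$ estimates for Monge--Amp\`ere equations were obtained in \cite{CTW} on uniformly convex domains and in \cite{HLZ} on strictly convex planar domains. For \eqref{eq}, strict convexity is not needed. Recall that if $\p\Om\in C^{1,\alpha}$, then there is $N>0$ such that
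\begin{equation}\label{C1a}
\dist(z+\tau,\Om)\leq N|\tau|^{1+\alpha}\quad\text{for all $z\in\p\Om$ and all $\tau$ tangent to $\p\Om$ at $z$}.
\end{equation}

\begin{thm}[Optimal global H\"older gradient estimates]\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $\p\Om\in C^{1,\alpha}$ with $0<\alpha\leq1$. Then $u\in C^{1,\theta}(\overline\Om)$, where
\[
\theta:=\frac{\alpha(p-n+2)}{p+2+n\alpha},\qquad\text{and}\qquad [Du]_{C^\theta(\overline\Om)}\leq C(n,p,\alpha,N,|\Om|,\diam\Om)\|u\|_{L^\infty(\Om)}.
\]
\end{thm}

For example, the eigenfunctions of a $C^{1,1}$ convex domain are in $C^{1,\frac1{n+1}}(\overline\Om)$. Neither theorem can be improved, for any $n$, $p$ and $\alpha$. In particular, the logarithm in $\Psi$ is necessary.

\begin{thm}[Sharpness]\label{thm3}
Let $n\geq 2$ and $p>n-2$, and let $u$ denote a nonzero convex solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] If $\Om$ is a rectangular box, then the left-hand side of \eqref{weak} is at least $c\,\Psi(k)$ for all large $k$, where $c=c(n,p,\Om)>0$.
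\item[(ii)] For each $\alpha\in(0,1]$, there is a bounded convex $C^{1,\alpha}$ domain on which the modulus of continuity of $Du$ is not $o(\rho^\theta)$ as $\rho\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
For $0<p<n-2$, the corresponding Hessian estimate is much simpler. With $a=2/(n-p)$, \cite[Proposition 2.2]{Lip} and convexity give $|Du|\leq C[\dist(\cdot,\p\Om)]^{a-1}$. By the divergence theorem on $\{\dist(\cdot,\p\Om)>t\}$, we get $|\{\Delta u>k\}|\leq Ct+Ct^{a-1}/k$ for all $t>0$. Hence $D^2u$ is in weak $L^{1/(2-a)}(\Om)$. On boxes, this exponent cannot be increased \cite[Proposition 3.1]{LPDEA}.
\end{rem}

\subsection{On the proofs}
Let
\[
\beta:=\frac{p-n+2}{n}>0,\qquad b:=\min\{\beta,3/4\},\qquad\text{so that}\qquad \theta=\frac{\alpha\beta}{1+\alpha+\beta}.
\]
Normalize $\min u=-1$. Theorem \ref{thm1} follows from a family of splittings of the Hessian on the level set $\Sigma_t=\{u=-t\}$, one for each deeper level $s\in[2t,1/2]$:
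\begin{equation}\label{split}
\Delta u\leq C_*\frac{s^b}{t}+G_{t,s}\quad\text{on }\Sigma_t,\qquad G_{t,s}\geq0,\qquad\int_{\Sigma_t}G_{t,s}\,d\Hm\leq Cs^{b-1}.
\end{equation}
The choices $s=1/2$ and $s=2t$ give the two estimates that are interpolated in \cite{Mix}: the Pogorelov bound of order $1/t$ and the decay of the Hessian mass. The sharp exponent comes from the intermediate values of $s$.

\medskip
To prove \eqref{split}, we join each $x\in\Sigma_t$ to the point of $\Sigma_s$ with the same normal by a chord $\xi$. We bound $u_{\xi\xi}(x)$ pointwise by a Pogorelov estimate in a section of $u$ that touches $\p\Om$. This requires an affine invariant gradient bound on the whole section, including its tip on $\p\Om$. That bound, Proposition \ref{grad}, is the main new step. The second derivative along the tangential part of $\xi$ is then bounded in $L^1(\Sigma_t)$, using the fact that the volume of a Minkowski combination of two sublevel sets is a polynomial.

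\medskip
Several ingredients come from earlier work. The barrier in Lemma \ref{size} is that of \cite[Lemma 3.1]{Lip}. The chord $\xi$, estimates equivalent to \eqref{globalP} and Lemma \ref{chord}(iii), and a Campanato iteration for the Hessian mass all appear in \cite{Mix}, where they are combined with a mixed inner variation. Section \ref{cap_sec} adapts Caffarelli's normalization of sections \cite{C} and the engulfing property \cite{GH}. See \cite{LN,S} for boundary sections under a quadratic separation hypothesis, which is not available here. Lemma \ref{pog} is a version of Pogorelov's classical computation; compare \cite[Theorem 6.1]{Lbook} and \cite[Proposition 2.1]{Mix}.

\medskip
We write $x=(x',x_n)$, $u_\xi=Du\cdot\xi$ and $u_{\xi\xi}=D^2u\,\xi\cdot\xi$, where $\xi$ need not be a unit vector. Matrices carry the Hilbert--Schmidt norm, so $\|D^2u\|\leq\Delta u$. Unless stated otherwise, the positive constants $c,C$ depend only on $n,p,|\Om|,\diam\Om$, and $A\approx B$ means $cB\leq A\leq CB$.

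\medskip
Sections \ref{cap_sec} and \ref{pog_sec} contain the gradient and second derivative estimates in boundary sections. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{hess_sec}, \ref{hol_sec} and \ref{sharp_sec}, respectively.

\section{Gradient estimates in sections touching the boundary}\label{cap_sec}

From now on, we divide $u$ by $\|u\|_{L^\infty(\Om)}$, so that
\[
\det D^2u=m|u|^p\quad\text{in }\Om,\qquad\min u=-1.
\]
We use three known facts: $u\in C^\infty(\Om)$ \cite[Proposition 2.8]{LSNS}, so $D^2u>0$; $m\approx1$ \cite[(1.7)]{Lip}; and $|Du|\leq L=L(n,p,|\Om|,\diam\Om)$ \cite[Theorem 1.1]{Lip}. Let $R=\diam\Om$ and $\Lambda=4RL\geq4$. Evaluating a tangent plane at the minimum point of $u$ gives
\begin{equation}\label{Dulow}
\frac1{2R}\leq|Du|\leq L\quad\text{in }\{|u|\leq1/2\}.
\end{equation}
For a unit vector $\nu$, let $d_\nu(x)=\max_{y\in\overline\Om}(y-x)\cdot\nu$. This is an affine function, and $|u|\leq Ld_\nu$ in $\Om$.

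\medskip
Let $\ell$ be an affine function, negative in $\Om$, such that the section
\[
S=S(\ell):=\{x\in\Om:u(x)<\ell(x)\}
\]
is nonempty. Then $S$ is convex and $u=\ell$ on $\p S$. Define
\[
h(\ell):=\max_{\overline\Om}(\ell-u),\qquad T(\ell):=\sup_S|\ell|,\qquad\sigma(\ell):=\sup_\Om\frac u\ell-1.
\]
Dropping $\ell$ from the notation, we have
\begin{equation}\label{basic}
(1+\sigma)\ell\leq u\quad\text{in }\Om,\qquad|\ell|<|u|\leq(1+\sigma)|\ell|\quad\text{in }S.
\end{equation}
We call $\ell$ \emph{admissible} if $\sigma\leq\Lambda$, and \emph{touching} if $\ell=-rd_\nu$ for some $r>0$ and some $\nu$. In the latter case, every $z\in\overline\Om$ with $d_\nu(z)=0$ belongs to $\overline S$, because the open segment from $z$ to a point of $S$ lies in $S$.

\begin{lem}[Size of sections]\label{size}
If $\ell$ is admissible, then
\begin{equation}\label{sizeeq}
h\approx\sigma T,\qquad\sigma^n\approx T^{p-n}|S|^2.
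\end{equation}
If $\ell$ is also touching, then
\begin{equation}\label{slab}
|S\cap\{|\ell|\leq\delta T\}|\leq C\delta|S|\quad\text{for all }\delta>0.
\end{equation}
\end{lem}

\begin{proof}
By John's lemma, there is an affine map $\mathcal A$ with $B_1\subset\tilde S:=\mathcal A^{-1}S\subset B_n$. On $\tilde S$, let
\[
v=(u-\ell)\circ\mathcal A,\qquad g=T^{-1}|\ell|\circ\mathcal A,\qquad J=T^p|S|^2.
\]
Then $g$ is affine and positive with $\sup_{\tilde S}g=1$, and by \eqref{basic},
\[
\det D^2v\approx Jg^p\quad\text{in }\tilde S,\qquad v=0\quad\text{on }\p\tilde S.
\]
Since $h\leq\sigma T$, for \eqref{sizeeq} it suffices to show that $h\geq cJ^{1/n}$ and $\sigma T\leq CJ^{1/n}$. Both follow from the comparison principle for the Monge--Amp\`ere operator \cite[Theorem 3.21]{Lbook}.

As $g>0$ in $B_1$, we have $|Dg|\leq g(0)$. Thus $g(0)\geq1/(n+1)$ and $g\geq g(0)/2$ in $B_{1/2}$. Comparing $v$ with $cJ^{1/n}(|y|^2-1/4)$ in $B_{1/2}$ gives $h\geq cJ^{1/n}$.

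For the second bound, we find a convex function $w$ such that
\begin{equation}\label{barrier}
\det D^2w\geq cg^p,\qquad-Cg\leq w\leq0\quad\text{in }\tilde S.
\end{equation}
If $|Dg|\leq1/(4n)$, then $g\geq1/2$ in $\tilde S$, and we take $w=|y|^2-n^2$. Otherwise, rotate so that $g$ depends only on $y_n$. With $\gamma=1+\beta$ and $A=[1+(\gamma+1)n^2]/(\gamma-1)$, take
\[
w=g^\gamma(|y'|^2+A)-(A+n^2)g.
\]
Then $D^2_{y'}w=2g^\gamma I$ and, as $n\gamma-2=p$,
\[
\det D^2w=2^{n-1}\gamma|Dg|^2g^{p}\big[A(\gamma-1)-(\gamma+1)|y'|^2\big]\geq cg^p.
\]
So $w$ is convex and \eqref{barrier} holds. By comparison, $v\geq CJ^{1/n}w\geq-CJ^{1/n}g$. This says that $\ell-u\leq CJ^{1/n}|\ell|/T$ in $S$, that is, $\sigma T\leq CJ^{1/n}$.

If $\ell$ is touching, then $\inf_{\tilde S}g=0$, so $|Dg|\geq1/(2n)$. Hence $\tilde S\cap\{g\leq\delta\}$ lies in a slab of width $2n\delta$, which gives \eqref{slab}.
\end{proof}

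The next lemma says that nested sections with comparable $\sigma$ have comparable shapes. It depends on the inequality $p-n+2>0$.

\begin{lem}[Nested sections]\label{nested}
Let $\ell$ and $\ell'$ be admissible, with $\ell$ touching. Assume that $S(\ell')\subset S(\ell)$ and $\sigma(\ell')\geq\sigma(\ell)/(4+\Lambda)$. Then $T(\ell')\approx T(\ell)$, and
\[
\sup_{S(\ell)}|f|\leq C\sup_{S(\ell')}|f|\quad\text{for every affine function }f.
\]
\end{lem}

\begin{proof}
We use primes for the quantities attached to $\ell'$, and set $\delta=T'/T$. By \eqref{basic}, $\delta\leq1+\Lambda$, and $|\ell|\leq|u|\leq(1+\Lambda)T'$ in $S'$. Thus \eqref{slab} gives $|S'|\leq C\delta|S|$. By \eqref{sizeeq},
\[
c\leq\delta^{p-n}\Big(\frac{|S'|}{|S|}\Big)^2\leq C\delta^{p-n+2}.
\]
Therefore $\delta\approx1$, and then $|S'|\geq c|S|$. In coordinates where $B_1\subset S\subset B_n$, the convex set $S'\subset B_n$ has volume at least $c$, so it contains a ball of radius bounded from below. The estimate for $f$ follows.
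\end{proof}

\begin{prop}[Affine invariant gradient estimate]\label{grad}
Let $\ell$ be touching with $\sigma\leq\Lambda/2$. Then
\[
|u_\xi-\ell_\xi|\leq Ch\quad\text{in }S,\quad\text{for all }\xi\in\overline S-\overline S:=\{y-y':y,y'\in\overline S\}.
\]
\end{prop}

\begin{proof}
Fix $x_1\in S$, and let $P_1$ be the tangent plane of $u$ at $x_1$. Let $P_0=(1+\sigma)\ell$ and $P=(P_0+P_1)/2$. All three affine functions lie below $u$ in $\Om$. Define
\[
\ell'=\frac P{1+\sigma},\qquad\ell''=\frac{P_0}{1+2\sigma}.
\]
The sections of $\ell,\ell',\ell''$ are
\[
S=\{u-P_0<\sigma|u|\},\qquad S'=\{u-P<\sigma|u|\},\qquad S''=\{u-P_0<2\sigma|u|\}.
\]
In $S'$, the nonnegative functions $u-P_0$ and $u-P_1$ have sum less than $2\sigma|u|$. Hence
\begin{equation}\label{P01}
S\cup S'\subset S'',\qquad|P_1-P_0|\leq2\sigma|u|\quad\text{in }S'.
\end{equation}

The function $\ell''$ is touching and $\sigma(\ell'')=2\sigma\leq\Lambda$. Since $P\leq u$, we have $\sigma(\ell')\leq\sigma$. At $x_1$, we have $u-P=(u-P_0)/2<\sigma|u|/2$. Thus $x_1\in S'$ and
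\[
\sigma(\ell')\geq\frac{1+\sigma}{1+\sigma/2}-1=\frac\sigma{2+\sigma}\geq\frac{\sigma(\ell'')}{4+\Lambda}.
\]
So Lemma \ref{nested} applies to both inclusions $S\subset S''$ and $S'\subset S''$. The first gives $T(\ell'')\leq CT$, so $|u|\leq CT$ in $S''$. The second, with \eqref{P01}, gives
\[
\sup_S|P_1-P_0|\leq\sup_{S''}|P_1-P_0|\leq C\sup_{S'}|P_1-P_0|\leq C\sigma T.
\]
Also $|P_0-\ell|\leq\sigma T$ in $S$. By \eqref{sizeeq}, $|P_1-\ell|\leq Ch$ in $\overline S$. Subtracting the values of $P_1-\ell$ at two points of $\overline S$ proves the proposition.
\end{proof}

\section{Pogorelov estimates up to the boundary}\label{pog_sec}

\begin{lem}[Directional Pogorelov estimate]\label{pog}
Let $\ell$ be affine with $\ell\leq0$ in $\Om$, let $S=\{x\in\Om:u<\ell\}$, and let $\xi\neq0$. Suppose that, for some $\Gamma>0$,
\[
|u_\xi-\ell_\xi|\leq\Gamma,\qquad\frac{\ell-u}{|u|}\,|u_\xi|\leq\Gamma\quad\text{in }S.
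\]
Then $(\ell-u)u_{\xi\xi}\leq C(n,p)\Gamma^2$ in $S$.
\end{lem}

\begin{proof}
Let $v=u-\ell$ and $\eta=-v-\e$, where $\e>0$ is small. The set $\{\eta>0\}$ is compactly contained in $\Om$, and on it the function
\[
\Phi=\log u_{\xi\xi}+\log\eta+\frac{v_\xi^2}{2\Gamma^2}
\]
attains its maximum at some point $x_0$. After a linear change of variables, which only changes $m$, we may assume that $\xi=e_1$ and that $D^2u(x_0)$ is diagonal. Let $\mathcal L=u^{ij}D_{ij}$, where $(u^{ij})=(D^2u)^{-1}$. Differentiating $\log\det D^2u=\log m+p\log|u|$, we obtain at $x_0$
\[
\mathcal Lu_1=\frac{pu_1}u,\qquad\mathcal Lu_{11}=\sum_{i,j}\frac{u_{1ij}^2}{u_{ii}u_{jj}}-\frac{pu_{11}}{|u|}-\frac{pu_1^2}{u^2}.
\]
Keeping only the terms with $i=1$ or $j=1$ in the sum gives
\[
\mathcal L\log u_{11}\geq\sum_{i\geq2}\frac{u_{11i}^2}{u_{11}^2u_{ii}}-\frac p{|u|}-\frac{pu_1^2}{u^2u_{11}}.
\]
Moreover,
\[
\mathcal L\log\eta=-\frac n\eta-\sum_i\frac{v_i^2}{\eta^2u_{ii}},\qquad\mathcal L\frac{v_1^2}2=u_{11}+\frac{pv_1u_1}u.
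\]
For $i\geq2$, the condition $\Phi_i(x_0)=0$ reads $u_{11i}/u_{11}=v_i/\eta$. So the terms with $i\geq2$ cancel, and
\[
0\geq\mathcal L\Phi\geq\frac{u_{11}}{\Gamma^2}-\frac n\eta-\frac p{|u|}-\frac{p|v_1u_1|}{\Gamma^2|u|}-\frac1{u_{11}}\Big(\frac{v_1^2}{\eta^2}+\frac{pu_1^2}{u^2}\Big).
\]
Multiply by $\eta^2u_{11}$, and use $\eta\leq|u|$ and the hypotheses. For $Z=\eta u_{11}(x_0)$, we get
\[
Z^2/\Gamma^2\leq(n+2p)Z+(1+p)\Gamma^2.
\]
Hence $Z\leq C(n,p)\Gamma^2$, and $\eta u_{\xi\xi}\leq\sqrt e\,Z$ in $\{\eta>0\}$. Now let $\e\to0$.
\end{proof}

Taking $\ell=0$ and $\Gamma=L$ for unit vectors $\xi$, we recover the bound of \cite[Proposition 2.1]{Mix}: for some $C_0\geq1$,
\begin{equation}\label{globalP}
|u|\Delta u\leq C_0\quad\text{in }\Om.
\end{equation}
Proposition \ref{grad} allows us to localize it.

\begin{prop}[Second derivative estimate in touching sections]\label{locP}
Let $\ell$ be touching with $\sigma\leq\Lambda/2$. Then
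\[
(\ell-u)u_{\xi\xi}\leq Ch^2\quad\text{in }S,\quad\text{for all }\xi\in\overline S-\overline S.
\]
\end{prop}

\begin{proof}
We have $|\ell_\xi|\leq T$ and $\ell-u\leq\sigma|u|$ in $S$. By Proposition \ref{grad} and \eqref{sizeeq}, $\sigma|u_\xi|\leq\sigma(T+Ch)\leq Ch$ in $S$. So Lemma \ref{pog} applies with $\Gamma=Ch$.
\end{proof}

For $0\leq t\leq1/2$, let $K_t=\{x\in\overline\Om:u\leq-t\}$, and let $H(\nu,t)=\max_{y\in K_t}y\cdot\nu$ be its support function. For $t>0$, the hypersurface $\Sigma_t=\p K_t$ is smooth with positive curvature. We denote by $X(\nu,t)$ its unique point with outer unit normal $\nu$. This point minimizes $d_\nu$ on $K_t$, and
\[
d_\nu(X(\nu,t))=H(\nu,0)-H(\nu,t).
\]
To a direction $\nu$ and a level $s\in(0,1/2]$, we attach the touching function
\[
\ell_{\nu,s}:=-|Du(X(\nu,s))|\,d_\nu.
\]

\begin{lem}[Chords joining points with the same normal]\label{chord}
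Let $0<t\leq s\leq1/2$, and write
\[
x=X(\nu,t),\qquad X=X(\nu,s),\qquad\xi=x-X,\qquad r=|Du(X)|,\qquad\ell=\ell_{\nu,s}.
\]
Then the following hold.
\begin{enumerate}
\item[(i)] $\sigma\leq\Lambda/2$, $\sigma\leq Cs^\beta$, and $0<h=(\ell-u)(X)\leq\sigma s$.
\item[(ii)] $r\,\xi\cdot\nu\leq s-t\leq|Du(x)|\,\xi\cdot\nu$, and $|Du(x)|\leq(1+\sigma)r$.
\item[(iii)] $0\leq t/r-[H(\nu,0)-H(\nu,t)]\leq Cs^{1+\beta}$.
\item[(iv)] $u_{\xi\xi}(x)\leq Cs^{2+\beta}/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $z\in\p\Om$ with $d_\nu(z)=0$. The strictly concave function $\ell-u$ has a critical point at $X$ and vanishes at $z$. So $h=(\ell-u)(X)>0$. By $|u|\leq Ld_\nu$ and \eqref{Dulow}, $1+\sigma\leq L/r\leq\Lambda/2$. By \eqref{sizeeq} and \eqref{basic},
\[
c\sigma T\leq h\leq\sigma|\ell(X)|\leq\sigma s,
\]
so $T\leq Cs$. Since $S\subset\Om\cap\{d_\nu\leq T/r\}$, we have $|S|\leq CT$. Then \eqref{sizeeq} gives $\sigma\leq CT^\beta\leq Cs^\beta$. This proves (i).

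The first two inequalities in (ii) express the convexity of $u$ at $X$ and at $x$. The tangent plane of $u$ at $x$ is nonpositive at $z$, so $|Du(x)|d_\nu(x)\leq t\leq(1+\sigma)rd_\nu(x)$. This gives the last one.

The point $(1-t/s)z+(t/s)X$ belongs to $K_t$, so $d_\nu(x)\leq(t/s)d_\nu(X)$. Therefore
\begin{equation}\label{deep}
(\ell-u)(x)=t-rd_\nu(x)\geq\frac ts\big(s-rd_\nu(X)\big)=\frac ts\,h.
\end{equation}
Thus $0\leq t-rd_\nu(x)\leq h\leq Cs^{1+\beta}$, which is (iii). Finally, $x,X\in S$, so Proposition \ref{locP} and \eqref{deep} give $u_{\xi\xi}(x)\leq Chs/t\leq Cs^{2+\beta}/t$.
\end{proof}

\section{Minkowski combinations and global Hessian estimates}\label{hess_sec}

In this section, we prove \eqref{split} and Theorem \ref{thm1}. For $0\leq t<s\leq1/2$, let
\[
Q_{t,s}(\lambda):=|(1-\lambda)K_t+\lambda K_s|,\qquad0\leq\lambda\leq1.
\]
By Minkowski's theorem on mixed volumes \cite[Section 5.1]{Sch}, $Q_{t,s}$ is a polynomial of degree at most $n$.

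\begin{lem}[Second derivative of the volume]\label{vol}
We have $|Q_{t,s}''|\leq Cs^{1+b}$ on $[0,1]$.
\end{lem}

\begin{proof}
Let $V(t)=|K_t|$, and let $\omega(s)$ be the distance in $L^\infty(0,s)$ from $V$ to the affine functions. By Lemma \ref{chord}(iii), $H(\nu,\cdot)$ is within $Cs^{1+\beta}$ of an affine function on $[0,s]$, for every $\nu$. Together with the convexity of $u$, this gives
\[
(1-\lambda)K_t+\lambda K_s\subset K_{(1-\lambda)t+\lambda s}\subset(1-\lambda)K_t+\lambda K_s+Cs^{1+\beta}\overline{B_1}.
\]
By Steiner's formula and $b\leq\beta$,
\begin{equation}\label{VQ}
|V((1-\lambda)t+\lambda s)-Q_{t,s}(\lambda)|\leq Cs^{1+b}\quad\text{for }0\leq\lambda\leq1.
\end{equation}
So $Q_{t,s}$ is within $\omega(s)+Cs^{1+b}$ of an affine function on $[0,1]$. All norms on the polynomials of degree at most $n$ are equivalent, and hence
\begin{equation}\label{Qpp}
\sup_{[0,1]}|Q_{t,s}''|\leq C\big(\omega(s)+s^{1+b}\big).
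\end{equation}

Now take $t=0$, and use Taylor's formula for $Q_{0,s}$ on $[0,\delta]$. From \eqref{VQ} and \eqref{Qpp},
\[
\omega(\delta s)\leq C_1\delta^2\omega(s)+Cs^{1+b}\quad\text{for }0<\delta<1,\ 0<s\leq1/2.
\]
As $b<1$, we can fix $\delta$ with $C_1\delta^2\leq\delta^{1+b}/2$. The numbers $a_j=\omega(s_j)/s_j^{1+b}$, where $s_j=\delta^j/2$, then satisfy $a_0\leq C$ and $a_{j+1}\leq a_j/2+C$. So they are bounded. Since $\omega$ is nondecreasing, $\omega(s)\leq Cs^{1+b}$, and \eqref{Qpp} gives the lemma.
\end{proof}

\begin{prop}[Splitting of the Hessian]\label{splitprop}
For $0<2t\leq s\leq1/2$, there is a function $G_{t,s}$ on $\Sigma_t$ such that \eqref{split} holds, with $C_*$ and $C$ depending only on $n,p,|\Om|,\diam\Om$.
\end{prop}

\begin{proof}
We parametrize $\Sigma_t$ by its normal $\nu\in\mathbb S^{n-1}$, and let $\nabla$ denote covariant differentiation on the sphere. Let
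\[
\phi=H(\cdot,t)-H(\cdot,s),\qquad\xi=X(\cdot,t)-X(\cdot,s).
\]
Since $X=H\nu+\nabla H$, we have $\xi=\phi\nu+\nabla\phi$. By Lemma \ref{chord}(ii) and \eqref{Dulow}, $\phi\approx s$.

Let $W=\nabla^2H(\cdot,t)+H(\cdot,t)I$. Then $d\Hm=\det W\,d\nu$ on $\Sigma_t$, and the second fundamental form of $\Sigma_t$ is
\[
\II=W^{-1}=|Du|^{-1}D^2u|_{\nu^\perp};
\]
see \cite[Section 2.5]{Sch}. The body $(1-\lambda)K_t+\lambda K_s$ has support function $H(\cdot,t)-\lambda\phi$. The first variation formula for the volume gives
\[
Q_{t,s}'(\lambda)=-\int_{\mathbb S^{n-1}}\phi\det\big(W-\lambda(\nabla^2\phi+\phi I)\big)\,d\nu.
\]
The cofactor matrix of $W$ is divergence free on the sphere \cite{CY}. Differentiating once more and integrating by parts, we obtain the classical identity
\[
Q_{t,s}''(0)=\int_{\Sigma_t}\big[\phi^2\tr\II-\II(\nabla\phi,\nabla\phi)\big]\,d\Hm.
\]
Both $\Hm(\Sigma_t)$ and $\int_{\Sigma_t}\tr\II\,d\Hm$ are dimensional multiples of intrinsic volumes of $K_t$. These are monotone under inclusion, so both are at most $C(n,R)$. Lemma \ref{vol} now yields
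\begin{equation}\label{tang}
\int_{\Sigma_t}\II(\nabla\phi,\nabla\phi)\,d\Hm\leq Cs^{1+b}+Cs^2\leq Cs^{1+b}.
\end{equation}

Since $\phi\nu=\xi-\nabla\phi$ and $D^2u\geq0$, we have $\phi^2u_{\nu\nu}\leq2u_{\xi\xi}+2L\,\II(\nabla\phi,\nabla\phi)$ on $\Sigma_t$. Therefore
\[
\Delta u=u_{\nu\nu}+|Du|\tr\II\leq\frac{2u_{\xi\xi}}{\phi^2}+G_{t,s},\qquad G_{t,s}:=\frac{2L}{\phi^2}\,\II(\nabla\phi,\nabla\phi)+L\tr\II.
\]
By Lemma \ref{chord}(iv), the first term on the right is at most $Cs^\beta/t\leq Cs^b/t$. By \eqref{tang}, the integral of $G_{t,s}$ over $\Sigma_t$ is at most $Cs^{b-1}+C\leq Cs^{b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $C_*\geq C_0$ and $k\geq4C_0$. By \eqref{globalP}, the set $\{\Delta u>k\}$ is contained in $\{|u|<C_0/k\}$. Let
\[
t_k=(4C_*/k)^{\frac1{1-b}}.
\]
For $t_k\leq t\leq C_0/k$, choose $s=(kt/(2C_*))^{1/b}$. Then $2t\leq s\leq1/2$ and $C_*s^b/t=k/2$. By \eqref{split} and Chebyshev's inequality,
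\[
\Hm(\Sigma_t\cap\{\Delta u>k\})\leq\frac{Cs^{b-1}}k\leq Ck^{-1/b}\,t^{1-1/b}.
\]
For $t<t_k$, we simply use $\Hm(\Sigma_t)\leq C$. The coarea formula and \eqref{Dulow} give
\[
|\{\Delta u>k\}|\leq Ck^{-\frac1{1-b}}+Ck^{-1/b}\int_{t_k}^{C_0/k}t^{1-1/b}\,dt,
\]
where the integral is omitted if $t_k\geq C_0/k$. There are three cases.
\begin{enumerate}
\item[$\bullet$] If $p<3n/2-2$, then $b=\beta<1/2$. The last term is at most $Ck^{-1/b}t_k^{2-1/b}=Ck^{-1/(1-\beta)}$, and $1/(1-\beta)=q_*$.
\item[$\bullet$] If $p=3n/2-2$, then $b=1/2$, and the right-hand side is at most $Ck^{-2}\log k$.
\item[$\bullet$] If $p>3n/2-2$, then $b>1/2$, and both terms are at most $Ck^{-2}$.
\end{enumerate}
This proves \eqref{weak}. Integrating it against $k^{q-1}\,dk$ gives the $L^q$ estimate for $q<q_*$.
\end{proof}

\section{Global H\"older gradient estimates}\label{hol_sec}

We extend $u$ to $\R^n$ as the supremum of its tangent planes. The extension is convex and $L$-Lipschitz, and $0\leq u\leq L\dist(\cdot,\Om)$ outside $\Om$. For $x\in\Om$, let
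\[
E_x(\zeta):=u(x+\zeta)-u(x)-Du(x)\cdot\zeta,
\]
which is a nonnegative convex function of $\zeta\in\R^n$.

\begin{lem}[Quadratic bound at the center of a section]\label{center}
Let $x=X(\nu,t)$ with $0<t\leq1/2$, and let $S$ and $h$ be those of $\ell=\ell_{\nu,t}$. There is $\kappa_0=\kappa_0(n,p,|\Om|,R)>0$ such that
\[
E_x(\kappa\xi)\leq\min\{C\kappa^2h,\,h/2\}\quad\text{for all }\xi\in\overline S-\overline S\text{ and }|\kappa|\leq\kappa_0.
\]
\end{lem}

\begin{proof}
Note that $E_x(\zeta)=h-(\ell-u)(x+\zeta)$, and that $\ell-u=0$ on $\p S$. By Proposition \ref{grad}, if $\kappa_0$ is small, then the segment $\{x+\kappa\xi:|\kappa|\leq\kappa_0\}$ stays in $S$, and $\ell-u\geq h/2$ on it. By Proposition \ref{locP}, $u_{\xi\xi}\leq Ch$ on this segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof, constants may also depend on $\alpha$ and $N$. In Steps 1 and 2, we fix $x=X(\nu,t)$ with $0<t\leq1/2$, and we let $\ell,S,h$ be as in Lemma \ref{center}. We also fix $z\in\p\Om$ with $d_\nu(z)=0$, so that $x-z\in\overline S-\overline S$.

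\medskip\noindent
{\bf Step 1.} We show that
\begin{equation}\label{Etan}
E_x(\tau)\leq C|\tau|^{1+\alpha}\quad\text{for all }\tau\perp\nu.
\end{equation}
Since $\ell(z+\tau)=0$, \eqref{C1a} gives $E_x(z-x+\tau)=h+u(z+\tau)\leq h+LN|\tau|^{1+\alpha}$. Write
\[
\tau=\frac1{1+\kappa_0}\,\kappa_0(x-z)+\frac{\kappa_0}{1+\kappa_0}\Big(z-x+\frac{1+\kappa_0}{\kappa_0}\,\tau\Big).
\]
By convexity and Lemma \ref{center},
\begin{equation}\label{Etan2}
E_x(\tau)\leq\frac{1/2+\kappa_0}{1+\kappa_0}\,h+C|\tau|^{1+\alpha}.
\end{equation}
Let $\rho_0=ch^{1/(1+\alpha)}$ with $c$ small. If $|\tau|\leq\rho_0$, then $E_x(\tau)<h$. This means that $u(x+\tau)<\ell(x+\tau)=\ell(x)<0$, so $x+\tau\in S$. Hence $\overline S-\overline S$ contains all vectors of length $\rho_0$ orthogonal to $\nu$. For $|\tau|\leq\kappa_0\rho_0$, Lemma \ref{center} now gives
\[
E_x(\tau)\leq Ch|\tau|^2/\rho_0^2\leq C|\tau|^2\rho_0^{\alpha-1}\leq C|\tau|^{1+\alpha}.
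\]
For $|\tau|\geq\kappa_0\rho_0$, \eqref{Etan} follows from \eqref{Etan2}.

\medskip\noindent
{\bf Step 2.} We show that
\begin{equation}\label{Ein}
E_x(\zeta)\leq C|\zeta|^{1+\theta}\quad\text{whenever }\zeta\cdot\nu\leq0\text{ and }|\zeta|\leq c.
\end{equation}
Let $\rho>0$ be small, and let $s=\rho^{\alpha/(1+\alpha+\beta)}$. Then $s$ and $\rho/s$ are small, and
\[
\rho s^\beta=(\rho/s)^{1+\alpha}=\rho^{1+\theta}.
\]
We first find a vector $\zeta_0$ such that
\begin{equation}\label{zeta0}
\zeta_0\cdot\nu=-\rho,\qquad|\zeta_0|\leq C\rho/s,\qquad E_x(\zeta_0)\leq C\rho^{1+\theta}.
\end{equation}

If $t\leq s/2$, let $\xi=x-X(\nu,s)$, $r=|Du(X(\nu,s))|$, and $\phi=\xi\cdot\nu\approx s$. By Lemma \ref{chord}(i) and (ii),
\[
E_x(-\xi)=|Du(x)|\phi-(s-t)\leq(|Du(x)|-r)\phi\leq Cs^\beta\phi.
\]
Since $\rho\leq\phi$, convexity shows that $\zeta_0=-\rho\xi/\phi$ satisfies \eqref{zeta0}.

If $t>s/2$, take $\zeta_0=\rho(x-z)/d_\nu(x)$. Here $d_\nu(x)\geq t/L\geq s/(2L)$, and $h\leq Ct^{1+\beta}$. Lemma \ref{center} gives $E_x(\zeta_0)\leq C\rho^2t^{\beta-1}$. This is at most $C\rho^2s^{\beta-1}\leq C\rho s^\beta$ if $\beta\leq1$, and at most $C\rho^2$ if $\beta>1$. So \eqref{zeta0} holds again.

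The vector $-\rho\nu/2$ is the average of $\zeta_0$ and the tangential vector $-(\zeta_0+\rho\nu)$. By \eqref{zeta0} and \eqref{Etan},
\[
E_x(-\rho\nu/2)\leq C\rho^{1+\theta}+C(\rho/s)^{1+\alpha}\leq C\rho^{1+\theta}.
\]
Splitting $\zeta$ into its normal and tangential parts, and using convexity, \eqref{Etan} and $\theta<\alpha$, we obtain \eqref{Ein}.

\medskip\noindent
{\bf Step 3.} Let $x_1,x_2\in\Om$ and $\rho=|x_1-x_2|$. Since $|Du|\leq L$, we may assume that $\rho$ is small. If $|u|>1/2$ at one of the two points, then $|u|\geq1/4$ on the segment joining them, and \eqref{globalP} gives $|Du(x_1)-Du(x_2)|\leq C\rho$.

Suppose that $|u|\leq1/2$ at both points. The set $K_{1/2}$ contains a ball $B$ of radius $1/(2L)$. The two balls $x_i+4L\rho(B-x_i)$ have radius $2\rho$, and their centers are at most $\rho$ apart. So they contain a common ball $B'$ of radius $\rho$. For $y\in B'$, we have $(y-x_i)\cdot Du(x_i)\leq0$ and $|y-x_i|\leq C\rho$. By \eqref{Ein}, the tangent planes of $u$ at $x_1$ and $x_2$ are both within $C\rho^{1+\theta}$ of $u$ on $B'$. Hence $|Du(x_1)-Du(x_2)|\leq C\rho^\theta$.
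\end{proof}

\section{Sharpness near the edge of a flat face}\label{sharp_sec}

In this section, $\Om\subset\{x_n>0\}$ and $\overline F\times\{0\}\subset\p\Om$, where $F\subset\R^{n-1}$ is a bounded convex domain. Constants may depend on $\Om$ and $F$. Let
\[
a=\sup_\Om\frac{|u|}{x_n}\in[1/R,L],\qquad w=u+ax_n\geq0,\qquad S_\mu=\{x\in\Om:w<\mu x_n\},
\]
and let $\varrho=\dist(x',\p F)$.

\begin{lem}[Sections over a flat face]\label{flat}
For $0<\mu\leq a/2$, the following hold.
\begin{enumerate}
\item[(i)] If $x'\in F$ and $0<x_n\leq c_1\mu^{1/\beta}\varrho$, then $x\in S_\mu$.
\item[(ii)] In $S_\mu$, we have $|D_{x'}w|\leq C\mu^{1+1/\beta}$, $|w_n|\leq C\mu$, and $(\mu x_n-w)w_{nn}\leq C\mu^2$.
\item[(iii)] If $x\in\Om$ and $w(x)\leq\mu x_n/2$, then $x+(y',0)\in S_\mu$ for all $|y'|\leq c_2\mu^{-1/\beta}x_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S_\mu$ is the section of the touching function $\ell=-(a-\mu)x_n$, for which $\sigma=\mu/(a-\mu)\leq1$. Its closure contains $\overline F\times\{0\}$, and $S_\mu$ contains a point $Y$ with $Y_n\approx T$. Thus $|S_\mu|\approx T$, and \eqref{sizeeq} gives
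\[
T\approx\mu^{1/\beta},\qquad h\approx\mu^{1+1/\beta}.
\]
Let $x'\in F$ and $0<\kappa:=x_n/Y_n\leq\varrho/(2R)$. Then $x=(1-\kappa)(y',0)+\kappa Y$ with $|y'-x'|\leq2\kappa R\leq\varrho$. So $y'\in\overline F$ and $x\in S_\mu$. This proves (i).

It follows that $\overline{S_\mu}-\overline{S_\mu}$ contains $ce_1,\dots,ce_{n-1}$ and $c\mu^{1/\beta}e_n$. Applying Propositions \ref{grad} and \ref{locP} to these vectors gives (ii). Part (iii) follows from the bound on $D_{x'}w$, since $w=\mu x_n$ on $\p S_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We begin with (i). Take $F\times\{0\}$ to be a face of the box. We claim that, if $c_0$ is small, then
\begin{equation}\label{two}
w\approx x_n^{1+\beta}\varrho^{-\beta},\qquad w_{nn}\leq Cx_n^{\beta-1}\varrho^{-\beta}\qquad\text{for }x'\in F,\ 0<x_n\leq c_0\varrho.
\end{equation}
Indeed, $\mu_x:=(x_n/(c_1\varrho))^\beta\leq a/4$, and Lemma \ref{flat}(i) gives $w(x)<\mu_xx_n$. Lemma \ref{flat}(ii) with $\mu=2\mu_x$ then gives $w_{nn}(x)\leq C\mu_x/x_n$. Next, apply Lemma \ref{flat}(iii) with $\mu=2w(x)/x_n$, which is positive because $w\geq0$ is strictly convex. Since $S_\mu\subset\Om$, we get $c_2\mu^{-1/\beta}x_n\leq\varrho$. This is the lower bound for $w$, so \eqref{two} holds.

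Fix $x'\in F$ and $0<t\leq c_0\varrho$. By \eqref{two} and convexity, $w_n(x',0^+)=0$, and
\[
\int_0^tw_{nn}\,dx_n=w_n(x',t)\geq\frac{w(x',t)}t\geq c(t/\varrho)^\beta.
\]
By the upper bound for $w_{nn}$, the interval $(0,\delta t)$ contributes at most half of this lower bound for some fixed small $\delta$. On $(\delta t,t)$, we have $w_{nn}\leq Ct^{\beta-1}\varrho^{-\beta}$. Hence, for some $c_3>0$,
\begin{equation}\label{line}
\big|\{x_n\in(0,t):u_{nn}(x',x_n)>c_3t^{\beta-1}\varrho^{-\beta}\}\big|\geq ct.
\end{equation}
Let $k$ be large. Taking $t=c_0\varrho$ in \eqref{line} and integrating over $\{x'\in F:\varrho\leq c/k\}$, we find $|\{u_{nn}>k\}|\geq ck^{-2}$. This settles the case $\beta>1/2$. If $\beta\leq1/2$, take $t=(c_3k^{-1}\varrho^{-\beta})^{1/(1-\beta)}$, which is at most $c_0\varrho$ when $\varrho\geq C/k$. We obtain
\[
|\{u_{nn}>k\}|\geq ck^{-\frac1{1-\beta}}\int_{C/k}^c\varrho^{-\frac\beta{1-\beta}}\,d\varrho\geq c\,\Psi(k).
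\]

\medskip
For (ii), let $\Om$ be a bounded convex $C^{1,\alpha}$ domain with
\[
\Om\cap\{x_n<1\}=\{(|x'|-1)_+^{1+\alpha}<x_n<1\},
\]
and let $F$ be the unit ball of $\R^{n-1}$. Suppose that $Du$ has a nondecreasing modulus of continuity $\psi(\rho)=o(\rho^\theta)$ on $\overline\Om$. The point $e_1$ lies in $\overline{S_\mu}$ for every $\mu$, so $Dw(e_1)=0$ by Lemma \ref{flat}(ii).

Fix $\e>0$. Let $\mu=\e t^\theta$, where $t$ is so small that $\mu\leq a/2$ and $\psi(t)\leq\mu/2$. Then $w(e_1+te_n)\leq t\psi(t)\leq\mu t/2$. By Lemma \ref{flat}(iii),
\[
x:=(1+\rho)e_1+te_n\in S_\mu,\qquad\text{where }\rho=c_2\mu^{-1/\beta}t.
\]
In particular, $\rho^{1+\alpha}<t$, $w(x)<\mu t$, and $|w_n(x)|\leq C\mu$. On the vertical segment from $x$ to the boundary point $z=(1+\rho)e_1+\rho^{1+\alpha}e_n$, we have $|w_n|\leq C\mu+\psi(t)\leq C\mu$. Therefore
\[
a\rho^{1+\alpha}=w(z)\leq C\mu t.
\]
Substituting the value of $\rho$ gives $t^\alpha\leq C\mu^{(1+\alpha+\beta)/\beta}$, that is, $t^\theta\leq C\mu=C\e t^\theta$. Here $C$ does not depend on $\e$ or $t$, so we reach a contradiction when $\e$ is small.
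\end{proof}

\begin{thebibliography}{99}

\bibitem{C} Caffarelli, L. A. Some regularity properties of solutions of Monge Amp\`ere equation. {\it Comm. Pure Appl. Math.} {\bf 44} (1991), 965--969.

\bibitem{CTW} Caffarelli, L. A.; Tang, L.; Wang, X.-J. Global $C^{1,\alpha}$ regularity for Monge--Amp\`ere equation and convex envelope. {\it Arch. Ration. Mech. Anal.} {\bf 244} (2022), 127--155.

\bibitem{CY} Cheng, S.-Y.; Yau, S.-T. On the regularity of the solution of the $n$-dimensional Minkowski problem. {\it Comm. Pure Appl. Math.} {\bf 29} (1976), 495--516.

\bibitem{Gu} Gu, C. Uniqueness and sharp boundary estimates for degenerate Monge--Amp\`ere equations with singular measures. arXiv:2609.27341.

\bibitem{GH} Guti\'errez, C. E.; Huang, Q. Geometric properties of the sections of solutions to the Monge--Amp\`ere equation. {\it Trans. Amer. Math. Soc.} {\bf 352} (2000), 4381--4396.

\bibitem{HLZ} Han, Q.; Liu, J.; Zhou, Y. Global $C^{1,\alpha}$ regularity for Monge--Amp\`ere equations on planar convex domains. arXiv:2501.17337.

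\bibitem{HHW} Hong, J.; Huang, G.; Wang, W. Existence of global smooth solutions to Dirichlet problem for degenerate elliptic Monge--Amp\`ere equations. {\it Comm. Partial Differential Equations} {\bf 36} (2011), 635--656.

\bibitem{LSNS} Le, N. Q. The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 18} (2018), 1519--1559.

\bibitem{Lbook} Le, N. Q. {\em Analysis of Monge--Amp\`ere equations.} Grad. Stud. Math., 240. American Mathematical Society, Providence, RI, 2024.

\bibitem{LPDEA} Le, N. Q. On global $W^{2,\delta}$ estimates for the Monge--Amp\`ere equation on general bounded convex domains. {\it Partial Differ. Equ. Appl.} {\bf 5} (2024), Paper No. 21.

\bibitem{Lip} Le, N. Q. Global Lipschitz and Sobolev estimates for the Monge--Amp\`ere eigenfunctions of general bounded convex domains. {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 35} (2026); arXiv:2501.01358.

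\bibitem{Mix} Le, N. Q. Mixed inner variation and global Hessian integrability for degenerate Monge--Amp\`ere equations. arXiv:2611.17088.

\bibitem{LN} Le, N. Q.; Nguyen, T. Geometric properties of boundary sections of solutions to the Monge--Amp\`ere equation and applications. {\it J. Funct. Anal.} {\bf 264} (2013), 337--361.

\bibitem{LS} Le, N. Q.; Savin, O. Schauder estimates for degenerate Monge--Amp\`ere equations and smoothness of the eigenfunctions. {\it Invent. Math.} {\bf 207} (2017), 389--423.

\bibitem{Ln} Lions, P.-L. Two remarks on Monge--Amp\`ere equations. {\it Ann. Mat. Pura Appl.} {\bf 142} (1985), 263--275.

\bibitem{Nie} Nie, X. (In)finiteness of slopes for Monge--Amp\`ere equations at flat boundary pieces. arXiv:2610.12165.

\bibitem{S} Savin, O. A localization theorem and boundary regularity for a class of degenerate Monge--Amp\`ere equations. {\it J. Differential Equations} {\bf 256} (2014), 327--388.

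\bibitem{Sch} Schneider, R. {\em Convex bodies: the Brunn--Minkowski theory.} Second edition. Cambridge University Press, Cambridge, 2014.

\bibitem{Tso} Tso, K. On a real Monge--Amp\`ere functional. {\it Invent. Math.} {\bf 101} (1990), 425--448.

\end{thebibliography}
\end{document}
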